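\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\spt}{\mathrm{SPT}}
\newcommand{\as}{\alpha^\star}

\title{A short proof for the longest minimum-weight path\\ in a complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices i.i.d.\ exponential
weights. Addario-Berry, Broutin and Lugosi proved that the largest number of
edges in a minimum-weight path is $\as\log n+O(\log\log n)$, where
$\as\log\as-\as=1$. We give a short, elementary proof of their theorem. The
same proof shows that this number is within $O(1)$, in mean, of
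$\as\log n-(\log\log n)/(2\log\as)$.
\end{abstract}

\section{Introduction}

Let the edges of the complete graph $K_n$ carry independent exponential weights
of mean $n$. A \emph{path} $P$ is a sequence of at least two distinct vertices;
$|P|$ is its number of edges and $w(P)$ is their total weight. Almost surely,
for all $i\ne j$ there is a unique path $P_{ij}$ of minimum weight from $i$ to
$j$. We call these paths \emph{geodesics}, and study
\[
H_n=\max_{i\ne j}|P_{ij}|.
\]

The geodesics starting at a vertex $v$ form the shortest path tree $\spt_v$.
Number its vertices $0,1,\dots,n-1$ by increasing distance from $v$, and reveal
them in this order. Since the exponential law has no memory, each edge leaving
the revealed set is equally likely to be the next one added. Thus the parent of
vertex $i$ is uniform on $\{0,\dots,i-1\}$, independently for different $i$:
the tree is a \emph{random recursive tree}. The height of such a tree is
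asymptotic to $e\log n$ (Devroye \cite{devroye87}, Pittel \cite{pittel}).

Janson \cite{janson} showed that the largest \emph{weight} of a geodesic is
asymptotic to $3\log n$, and Bhamidi and van der Hofstad \cite{bh} found its
fluctuations. As for the number of edges, Janson observed that $H_n/\log n$
lies asymptotically between $e$ and the root $\as\approx3.5911$ of
$\alpha\log\alpha-\alpha=1$, and asked whether it converges. Addario-Berry,
Broutin and Lugosi \cite[Theorem~1]{abl} settled the question. They proved
that there is a constant $L$ such that, for any $\omega(n)\to\infty$,
\begin{equation}\label{eq:abl1}
\p{\as\log n-L\log\log n\le H_n\le\as\log n+\omega(n)}\to1,
\end{equation}
and, for large $n$,
\begin{equation}\label{eq:abl2}
\as\log n-L\log\log n\le\E H_n\le\as\log n+L.
\end{equation}
Amini and Peres \cite{ap} later obtained the first-order term for random
regular graphs. This note gives a short proof of \eqref{eq:abl1} and
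\eqref{eq:abl2}, in a sharper form that we have not seen in the literature.

\begin{thm}\label{thm:main}
Let
\[
h=h(n)=\left\lceil\as\log n-\frac{\log\log n}{2\log\as}\right\rceil .
\]
Then $\E|H_n-h|=O(1)$ as $n\to\infty$.
\end{thm}

Since $0<1/(2\log\as)<1$, Theorem~\ref{thm:main} gives \eqref{eq:abl2} and, by
Markov's inequality, \eqref{eq:abl1}, both with $L=1$.

As in \cite{janson,abl}, the upper bound is a union bound over the $n$ shortest
path trees. For the lower bound we keep two ideas of \cite{abl}: a path of
weight somewhat below $\log n$ is likely to be a geodesic, and the second
moment method should be applied to paths whose weight accumulates regularly
from both ends. Two observations then shorten the argument. First, two
geodesics meet in at most one segment. This folklore fact means that paths
meeting several times never have to be counted. Second, because $\as>e$, a
crude linear constraint on the weights of a path makes the expected number of
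light paths sharing one segment with it bounded, by a geometric series. Hence
no condition on the trees growing from the path is needed, whereas imposing
such a condition is the main work in \cite{abl}. Constraints on partial sums
serve a similar purpose in the second moment arguments of Ding \cite{ding} and
of Mathieu and Wilson \cite{mw} for paths and cycles of small mean weight. As
in \cite{mw}, we bound overlaps by conditioning on the weights of one member of
the pair.

Throughout, $\ell=\log n$, the integer $n$ is sufficiently large, and all
implicit constants are absolute.

\section{A counting estimate and the upper bound}

Both halves of the proof are expressed through
\[
\mu(k,t)=\frac{n\,t^k}{k!},
\]
which is roughly the expected number of paths with $k$ edges and weight at most
$t$. The following lemma explains the choice of $h$.

\begin{lem}\label{lem:stirling}
We have $\mu(h,\ell)=\Theta(1)$.
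\end{lem}

\begin{proof}
Write $h=\as\ell-d$, so that $d\log\as=\frac12\log\ell+O(1)$. Since
$\log(h/\ell)=\log\as-d/(\as\ell)+o(1/\ell)$, the equation defining $\as$ gives
$h\log(h/\ell)-h=\ell-d\log\as+o(1)$. By Stirling's formula,
\[
\log\mu(h,\ell)=\ell-\bigl(h\log(h/\ell)-h\bigr)-\tfrac12\log h+O(1)
=d\log\as-\tfrac12\log\ell+O(1)=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
In a random recursive tree, given vertices $0<i_1<\dots<i_k$ form a path from
the root with probability $1/(i_1\cdots i_k)$. If $H_n\ge k$, then one of the
$n$ trees $\spt_v$ contains such a path. Hence
\[
\p{H_n\ge k}\le n\sum_{0<i_1<\dots<i_k<n}\frac1{i_1\cdots i_k}
\le\frac n{k!}\Bigl(\sum_{i=1}^{n-1}\frac1i\Bigr)^k\le\mu(k,\ell+1).
\]
As $3(\ell+1)\le h\le4\ell$, for every integer $j\ge0$ we obtain
\[
\p{H_n\ge h+j}\le3^{-j}\mu(h,\ell+1)\le3^{-j}e^4\mu(h,\ell).
\]
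Summing over $j$ and using Lemma~\ref{lem:stirling} gives $\E(H_n-h)_+=O(1)$.
\end{proof}

\section{Preparing the lower bound}\label{sec:prep}

Fix an integer $k$ and a real number $t$ with
\begin{equation}\label{eq:range}
\ell/2\le t\le\ell\qquad\text{and}\qquad 3.5\le k/t\le3.6 .
\end{equation}
All estimates below are uniform in this range. The weights of $m$ given edges
have joint density $n^{-m}e^{-(x_1+\dots+x_m)/n}$, and the simplex
$\Delta_m(s)=\{x\in[0,\infty)^m:x_1+\dots+x_m\le s\}$ has volume $s^m/m!$.
Therefore
\begin{equation}\label{eq:volume}
\p{\text{$m$ given edges have total weight at most $s$}}\le\frac{s^m}{n^m\,m!}
\qquad(m\ge0,\ s>0).
\end{equation}

If weight $t$ is spread evenly over $k$ edges, then deleting $m$ of them saves
between $m/4$ and $m/3$. We shall ask for this to hold up to an additive
constant $B>0$ when edges are deleted from the ends. Call a path $P$ with $k$
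edges \emph{balanced} if $w(P)\le t$ and, for each $0\le m<k$, each of the
$m+1$ subpaths $R$ of $P$ with $k-m$ edges satisfies
\begin{equation}\label{eq:balanced}
\frac m4-B\;\le\;t-w(R)\;\le\;\frac m3+B .
\end{equation}
This event depends only on the weights of the edges of $P$. Let $p$ be its
probability, and let $\nu=n(n-1)\cdots(n-k)\,p$ be the expected number of
balanced paths.

\subsection{Many light paths are balanced}

The law of large numbers shows that \eqref{eq:balanced} costs only a constant
factor.

\begin{lem}\label{lem:balanced}
There is an absolute constant $B$ for which $\nu\ge\mu(k,t)/3$.
\end{lem}

\begin{proof}
Let $Y_1,Y_2,\dots$ be independent exponential variables of mean $1$, with
partial sums $S_r$. We use the standard fact that
$x=(t/S_{k+1})(Y_1,\dots,Y_k)$ is uniformly distributed on $\Delta_k(t)$; see
\cite[Section~V.2]{devroye86}.

By the strong law of large numbers, there is a constant $b>0$ such that, with
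probability at least $3/4$, we have $|S_r-r|\le r/20+b$ for all $r\ge0$. Apply
this to the sequence $Y_1,\dots,Y_{k+1}$ and to its reversal. With probability
at least $1/2$, for every $r\le k+1$, the sum of the first $r$ terms and the
sum of the last $r$ terms both lie within $r/20+b$ of $r$.

Suppose that this happens, and give the edges of $P$ the weights $x$. If $R$ is
a subpath with $k-m$ edges, then $t-w(R)=T/(S_{k+1}/t)$, where $T$ is the sum
of an initial and a final block of $Y_1,\dots,Y_{k+1}$ with $m+1$ terms in all.
We have
\[
0.95(m+1)-2b\le T\le1.05(m+1)+2b
\qquad\text{and}\qquad 3.15\le S_{k+1}/t\le3.8,
\]
the latter by \eqref{eq:range} and because $n$ is large. As $0.95/3.8=1/4$ and
$1.05/3.15=1/3$, condition \eqref{eq:balanced} holds with $B=b+1$.

Thus the weight vectors that make $P$ balanced fill at least half of
$\Delta_k(t)$, and so $p\ge\frac12n^{-k}e^{-t/n}t^k/k!$. Since $k,t=O(\log n)$,
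it follows that $\nu\ge(\frac12-o(1))\mu(k,t)$.
\end{proof}

We fix this value of $B$ from now on.

\subsection{Balanced paths are usually geodesics}

The left inequality in \eqref{eq:balanced} says that the subpaths of a balanced
path are light, which makes them hard to bypass.

\begin{lem}\label{lem:geodesic}
For every path $P$ with $k$ edges,
\[
\p{P\text{ is not a geodesic}\mid P\text{ is balanced}}=O(e^t/n).
\]
\end{lem}

\begin{proof}
A \emph{shortcut} for a subpath $R$ of $P$ is a path that has the same ends as
$R$, uses no edge of $P$, and weighs less than $R$. If no subpath has a
shortcut, then $P$ is a geodesic. Indeed, let $Q$ have the same ends as $P$,
and cut $Q$ at each visit to a vertex of $P$. Each piece either is an edge of
$P$ or uses no edge of $P$, so it weighs at least as much as the subpath of $P$
between its ends. These subpaths cover $P$, whence $w(Q)\ge w(P)$.

Now condition on the weights of $P$, and suppose that $P$ is balanced. At most
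$n^{r-1}$ paths with $r$ edges lead from one end of $R$ to the other. By
\eqref{eq:volume}, the probability that $R$ has a shortcut is therefore at most
\[
\sum_{r\ge1}n^{r-1}\frac{w(R)^r}{n^r\,r!}\le\frac{e^{w(R)}}n .
\]
By \eqref{eq:balanced}, the sum of these bounds over all subpaths $R$ is at most
\[
\frac{e^{t+B}}n\sum_{m\ge0}(m+1)e^{-m/4}=O(e^t/n).\qedhere
\]
\end{proof}

\section{Handling intersecting paths}\label{sec:second}

Let $Z$ be the number of balanced paths that are geodesics. By
Lemma~\ref{lem:geodesic},
\begin{equation}\label{eq:first}
\E Z\ge\nu-O(\nu e^t/n).
\end{equation}
The second moment is controlled by the right inequality in
\eqref{eq:balanced}: a light path that shares a segment with a balanced one has
little weight left for its other edges.

\begin{lem}\label{lem:second}
We have $\E Z^2\le\nu^2+O(\nu)$.
\end{lem}

\begin{proof}
We sum, over ordered pairs $(P,Q)$ of paths with $k$ edges, the probability
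that both are balanced geodesics. If $P$ and $Q$ share no edge, then both are
balanced with probability $p^2$. Such pairs contribute at most $\nu^2$.

Suppose that two geodesics $P$ and $Q$ do share an edge, and let $u$ and $v$ be
the first and last vertices of $P$ that lie on $Q$. The portions of $P$ and $Q$
between $u$ and $v$ are both geodesics, so by uniqueness they coincide, up to
direction. Hence we need only consider pairs whose common edges form a single
subpath $R$ of both. Write $|R|=k-m$, where $0\le m<k$; the case $m=0$ includes
$Q=P$.

Given $P$ and $m$, there are $m+1$ choices for $R$, then $2(m+1)$ choices for
its direction and position in $Q$, and at most $n^m$ choices for the other
vertices of $Q$. If $P$ and $Q$ are both balanced, then the $m$ edges of $Q$
outside $P$ have total weight at most $t-w(R)\le m/3+B$. Their weights are
independent of those on $P$. By \eqref{eq:volume}, these pairs contribute at
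most
\[
\nu\sum_{m\ge0}2(m+1)^2\,\frac{(m/3+B)^m}{m!}
\le2e^{3B}\,\nu\sum_{m\ge0}(m+1)^2\Bigl(\frac e3\Bigr)^m=O(\nu),
\]
where we used $(3y)^m/m!\le e^{3y}$ with $y=m/3+B$.
\end{proof}

It remains to combine the two moments and to choose $k$ and $t$.

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
By \eqref{eq:first} and Lemma~\ref{lem:second},
\[
\nu^2\,\p{Z=0}\le\E(Z-\nu)^2=\E Z^2-2\nu\,\E Z+\nu^2=O(\nu+\nu^2e^t/n).
\]
If $H_n<k$, then $Z=0$. So Lemma~\ref{lem:balanced} gives, for all $k$ and $t$
satisfying \eqref{eq:range},
\begin{equation}\label{eq:key}
\p{H_n<k}=O\Bigl(\frac1{\mu(k,t)}+\frac{e^t}n\Bigr).
\end{equation}

For an integer $0\le j\le\ell/5$, take $k=h-j$ and $t=\ell-j/5$. Then
\eqref{eq:range} holds because $3.56\,\ell\le h\le3.6\,\ell$, and
$e^t/n=e^{-j/5}$. Moreover, $k\ge3\ell$ and
$(\ell/t)^k\le e^{k(\ell-t)/t}\le e^{4j/5}$, so that
\[
\frac{\mu(k,t)}{\mu(h,\ell)}=\frac{h!}{k!\,\ell^j}\Bigl(\frac t\ell\Bigr)^k
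\ge3^je^{-4j/5}\ge e^{j/5}.
\]
Lemma~\ref{lem:stirling} and \eqref{eq:key} now yield
\[
\p{H_n<h-j}=O(e^{-j/5})\qquad(0\le j\le\ell/5).
\]
By monotonicity, this probability is $O(n^{-1/25})$ for all larger $j$.
Consequently
\[
\E(h-H_n)_+=\sum_{j=0}^{h-1}\p{H_n<h-j}=O(1)+O(h\,n^{-1/25})=O(1).
\]
Together with the upper bound, this proves the theorem.
\end{proof}

\section{Conclusion}

Up to a bounded error, $H_n$ is the length at which the expected number of
paths of weight at most $\log n$ falls to one. The first moment is this
accurate because such paths have mean edge weight about $1/\as$, which is
strictly less than $1/e$. At that rate, the expected number of ways to replace
$m$ edges at the ends of a balanced path decays exponentially in $m$. A
constraint as loose as \eqref{eq:balanced} is therefore enough, and the proof
does without the enumeration of multiple intersections, the law of the iterated
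logarithm, the size and height bounds for trees along the path, and the FKG
inequality, all of which are used in \cite{abl}.

The memoryless property entered only in the upper bound. In
Sections~\ref{sec:prep} and~\ref{sec:second}, the law of the independent
weights was used only through bounds on their density. The lower bound thus
holds, with the same proof, for weights uniform on $[0,n]$, and by scaling for
weights uniform on $[0,1]$.

\end{document}
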